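\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\tr}{tr}

\title{Linked systems of type II and association schemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the equivalence, due to Kharaghani and Suda, between linked systems of symmetric group divisible designs of type II and certain association schemes with $5$ classes. Both directions come from one matrix equation $G^2=fG$. One direction needs a regularity condition, which is shown to be necessary and sufficient and, contrary to the original statement, not always automatic.
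\end{abstract}

\section{Introduction}

This paper concerns the main result of Kharaghani and Suda in \cite{KS2}. They showed that a \emph{linked system of symmetric group divisible designs of type II}, that is, a family of designs $A_{i,j}$ ($1\le i,j\le f$, $i\ne j$) with zero diagonal blocks and prescribed products $A_{i,j}A_{j,l}$, gives an association scheme with $5$ classes \cite[Theorem~5.1]{KS2}, and that every scheme with the same eigenmatrices arises in this way \cite[Theorem~5.3]{KS2}. They deduced that $f$ is at most the number $m$ of groups \cite[Corollary~5.2]{KS2}.

We write $I_t$ and $J_t$ for the identity and all-ones matrices of order $t$. The designs have $m$ groups of size $n$, and we put $v=mn$, $I=I_v$, $J=J_v$ and $K=I_m\otimes J_n$.

Our aim is to prove these results by elementary linear algebra. We center the matrices $A_{i,j}$, rescale them, and use them as the blocks of one matrix $G$. The design equations become $G_{i,j}G_{j,l}=G_{i,l}$, the eigenmatrix of the scheme says that $G^2=fG$, and a rank count shows that these two conditions are equivalent. The proof in \cite{KS2} checks products of adjacency matrices and then, for the converse, computes intersection numbers and Krein parameters in order to apply the theory of uniform schemes of van Dam, Martin and Muzychuk \cite{DMM}. None of this is needed here, and our proofs use no result from the literature on designs or schemes.

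One correction is unavoidable. Call a system \emph{balanced} if every $A_{i,j}K$ is a multiple of $J-K$. The introduction of \cite{KS2} names designs with this property as its subject, but \cite[Theorem~5.1]{KS2} does not assume the property, and it does not follow from the hypotheses stated there. Read literally, that theorem is false, both for $f=2$ and for $f\ge3$. We prove that its conclusion holds \emph{if and only if} the system is balanced, so that every case in which it is true is covered. We also show that balance is a single equation on the parameters, and that for $f\geq3$ it is automatic apart from two exceptional cases, both of which occur. The converse theorem and the bound $f\le m$ are proved with no added hypothesis.

The equivalence has predecessors for linked systems of symmetric designs \cite{Dam}, for the first type of linked systems of group divisible designs \cite{KS1}, and for Bush-type Hadamard matrices \cite{KSS}; see \cite{R} for recent work on schemes with $4$ classes, also based on \cite{DMM}. Closest to our method is the work of Kodalen \cite[Section~4]{Ko}, who treats a primitive idempotent as the Gram matrix of linked simplices and recovers the linking equations from the fact that each simplex is a tight frame. Lemma~\ref{lem:gram} is a matrix form of that idea. The trace in Lemma~\ref{lem:num} and the triple product in Lemma~\ref{lem:triple} already appear in \cite{KS2}.

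Section~2 contains the definitions and the lemma on block matrices. Section~3 decides when a system is balanced. The equivalence and the bound are proved in Section~4, and the counterexamples are given in Section~5.

\section{Preliminaries}

\subsection{Association schemes}
Non-zero symmetric $(0,1)$-matrices $A_0,\ldots,A_d$ form a \emph{symmetric association scheme with $d$ classes} if $A_0$ is the identity matrix, their sum is the all-ones matrix, and their real span is closed under multiplication \cite{BI}. The span then has a basis of mutually orthogonal idempotents $E_0,\ldots,E_d$. The \emph{first eigenmatrix} $P$ is the invertible matrix defined by $A_i=\sum_jP_{j,i}E_j$. The second eigenmatrix is a multiple of $P^{-1}$, so it suffices to deal with $P$.

\subsection{Linked systems of type II}
Let $m,n,f\ge2$ and $0<k<(m-1)n$ be integers, and put
\[
k'=(m-1)n-k,\qquad \alpha=\frac{k}{m-1},\qquad p=\frac{\alpha}{n}=\frac{k}{k+k'},\qquad \Pi=I-\frac1nK .
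\]
The matrix $\Pi$ is a symmetric idempotent of rank $m(n-1)$. It annihilates $\mathcal K=\operatorname{span}\{J,K\}$ on both sides.

A $v\times v$ $(0,1)$-matrix $A$ is a \emph{symmetric group divisible design} with parameters $(v,k,m,n,\lambda_1,\lambda_2)$ if
\[
AA^\top=A^\top A=kI+\lambda_1(K-I)+\lambda_2(J-K).
\]
In particular $AJ=JA=kJ$. As in \cite{KS2}, we assume that $\lambda_1<k$.

A \emph{linked system of type II}, or briefly a \emph{linked system}, is a family of such designs $A_{i,j}=A_{j,i}^\top$ ($1\le i,j\le f$, $i\neq j$) with the same parameters, such that each $A_{i,j}+K$ is a $(0,1)$-matrix and, for some non-negative integers $\sigma,\tau,\rho$,
\[
A_{i,j}A_{j,l}=\sigma A_{i,l}+\tau(J-A_{i,l}-K)+\rho K\qquad(i,j,l\text{ distinct}).
\]
The convention $A_{j,i}=A_{i,j}^\top$ is tacit in \cite{KS2}. We allow $f=2$, when the last condition is empty.

Set $\theta=k-\lambda_1>0$ and $\gamma=\lambda_1-\lambda_2$. For $f\ge3$ set $\delta=\sigma-\tau$ and $\varepsilon=\rho-\tau$, and for $f=2$ set $\delta=\sqrt\theta$. The defining equations are then
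\begin{equation}\label{eq:def}
A_{i,j}A_{j,i}=\theta I+\gamma K+\lambda_2J,\qquad
A_{i,j}A_{j,l}=\delta A_{i,l}+\varepsilon K+\tau J .
\end{equation}
By the first one, $\Pi A_{i,j}$ and $A_{i,j}\Pi$ are non-zero.

The system is \emph{balanced} if $A_{i,j}K\in\mathcal K$ for all $i\ne j$. As $A_{i,j}K$ has zero diagonal blocks and row sums $kn$, this is equivalent to
\begin{equation}\label{eq:bal}
A_{i,j}K=KA_{i,j}=\alpha(J-K)\qquad(i\ne j),
\end{equation}
where the value of $KA_{i,j}$ is obtained by transposing $A_{j,i}K$.

\subsection{A lemma on block matrices}
\begin{lemma}\label{lem:gram}
Let $G=(G_{i,j})_{i,j=1}^f$ be a real symmetric block matrix whose diagonal blocks are idempotents of rank $r$. Then $G^2=fG$ if and only if $G_{i,j}G_{j,l}=G_{i,l}$ for all $i,j,l$.
\end{lemma}
\begin{proof}
For the ``if'' part, sum over $j$. If $G^2=fG$, then $G$ is positive semidefinite of rank $(\tr G)/f=r$. Hence $G_{i,j}=X_i^\top X_j$ for some matrices $X_1,\ldots,X_f$ with $r$ rows. The symmetric $r\times r$ matrix $X_jX_j^\top$ has the same non-zero eigenvalues as $X_j^\top X_j=G_{j,j}$, so it equals $I_r$. Thus $G_{i,j}G_{j,l}=X_i^\top X_jX_j^\top X_l=G_{i,l}$.
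\end{proof}

\section{Balanced linked systems}
Whether a system is balanced can be read from its parameters.

\begin{lemma}\label{lem:num}
A linked system is balanced if and only if
\begin{equation}\label{eq:num}
k-\lambda_1=\frac{kk'}{(m-1)(n-1)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $A=A_{i,j}$. The diagonal blocks of $AK$ vanish, and its other $v(v-n)$ entries have mean $\alpha$. So the sum of the squares of the entries of $AK-\alpha(J-K)$ is
\[
\tr(KA^\top AK)-\alpha^2v(v-n)=nv\Bigl(k+(n-1)\lambda_1-\frac{k^2}{m-1}\Bigr).
\]
This is zero exactly when \eqref{eq:num} holds.
\end{proof}

\begin{lemma}\label{lem:triple}
In a linked system, $\delta^2=\theta$. Moreover, for distinct $i,j,l$,
\begin{equation}\label{eq:triple}
\gamma KA_{i,j}-\varepsilon KA_{l,j}\equiv\delta\varepsilon K \pmod{\mathbb RJ}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $f\ge3$. The matrix $A_{i,j}$ commutes with $A_{i,j}A_{j,i}=A_{j,i}A_{i,j}$, and hence with $\gamma K$. The two ways of bracketing $A_{i,j}A_{j,l}A_{l,j}$ therefore give
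\[
\theta A_{i,j}+\gamma KA_{i,j}\equiv\delta^2A_{i,j}+\delta\varepsilon K+\varepsilon KA_{l,j}\pmod{\mathbb RJ}.
\]
Left multiplication by $\Pi$ yields $(\theta-\delta^2)\Pi A_{i,j}=0$, and both claims follow.
\end{proof}

The next proposition recovers balance from the hypotheses of \cite[Theorem~5.1]{KS2}, subject to restrictions which, by Section~5, cannot be dropped.

\begin{proposition}\label{prop:auto}
A linked system is balanced in each of the following cases:
\begin{enumerate}
\item $f\ge3$ and $\lambda_1-\lambda_2\ne\tau-\rho$;
\item $f\ge4$, and $\lambda_1\ne\lambda_2$ or $\rho\ne\tau$;
\item $f=2$, $m$ is even, and $A_{1,2}+K$ is a symmetric group divisible design.
\end{enumerate}
\end{proposition}
\begin{proof}
(i), (ii): If $\gamma=\varepsilon$, then adding \eqref{eq:triple} to the same congruence with $i$ and $l$ exchanged gives $\delta\varepsilon=0$. Then $\gamma=\varepsilon=0$, which is excluded. So $\gamma\ne\varepsilon$.

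Let $Y_{i,j}$ be the class of $KA_{i,j}$ modulo $\mathcal K$. By \eqref{eq:triple}, $\gamma Y_{i,j}=\varepsilon Y_{l,j}$ and $\gamma Y_{l,j}=\varepsilon Y_{i,j}$. Hence $Y_{i,j}=0$ unless $\gamma=-\varepsilon\neq0$. That can happen only in (ii), and there a fourth index $h$ gives $Y_{i,j}=-Y_{l,j}=Y_{h,j}=-Y_{i,j}$. So $Y_{i,j}=0$ in all cases.

(iii): Let $A=A_{1,2}$. Expanding $(A+K)(A+K)^\top$ shows that $AK+KA^\top$ is a combination of $I,K,J$. Its diagonal blocks vanish, so summing the entries gives $AK+KA^\top=2\alpha(J-K)$. Thus $X=AK-\alpha(J-K)$ is skew-symmetric, and $X\Pi=0$ forces $X=Z\otimes J_n$ with $Z$ skew-symmetric and $ZJ_m=0$. Both $KA^\top AK$ and $K(A+A^\top)K$ lie in $\mathcal K$, hence so does $X^\top X$. Therefore $Z^\top Z$ is a multiple of $mI_m-J_m$, and $Z$ has rank $0$ or $m-1$. A skew-symmetric matrix has even rank, so $Z=0$ and \eqref{eq:num} holds.
\end{proof}

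\section{Association schemes}
For $(0,1)$-matrices $A_{i,j}=A_{j,i}^\top$ with zero diagonal blocks, put $A_{i,i}=0$ and
\begin{equation}\label{eq:A}
\begin{aligned}
A_0&=I_{fv},& A_1&=I_f\otimes(K-I),& A_2&=I_f\otimes(J-K),\\
A_3&=(A_{i,j})_{i,j=1}^f,& A_4&=(J_f-I_f)\otimes(J-K)-A_3,& A_5&=(J_f-I_f)\otimes K .
\end{aligned}
\end{equation}
For $\delta\ne0$, let $G$ be the symmetric block matrix with
\[
G_{i,i}=\Pi,\qquad G_{i,j}=\frac1\delta\bigl(A_{i,j}-p(J-K)\bigr)\quad(i\ne j).
\]
The eigenmatrix in question is
\begin{equation}\label{eq:P}
P=\begin{pmatrix}
1&n-1&(m-1)n&(f-1)k&(f-1)k'&(f-1)n\\
1&-1&0&(f-1)\delta&-(f-1)\delta&0\\
1&n-1&-n&-(f-1)\alpha&-(f-1)(n-\alpha)&(f-1)n\\
1&n-1&-n&\alpha&n-\alpha&-n\\
1&-1&0&-\delta&\delta&0\\
1&n-1&(m-1)n&-k&-k'&-n
\end{pmatrix}.
\end{equation}
Taking combinations of its columns, we see that the six equations $A_i=\sum_jP_{j,i}E_j$ are equivalent to
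\begin{equation}\label{eq:E}
\begin{aligned}
A_0&=E_0+\cdots+E_5,& S:=A_0+A_1&=n(E_0+E_2+E_3+E_5),\\
A_0+\cdots+A_5&=fmnE_0,& R:=S+A_2&=mn(E_0+E_5),\\
N:=(1-p)A_3-pA_4&=\delta\bigl((f-1)E_1-E_4\bigr),\quad& C:=S+A_5&=fn(E_0+E_2).
\end{aligned}
\end{equation}
For the matrices \eqref{eq:A} we have
\begin{equation}\label{eq:grid}
S=I_f\otimes K,\qquad R=I_f\otimes J,\qquad C=J_f\otimes K,\qquad G=I_f\otimes\Pi+\delta^{-1}N .
\end{equation}

\begin{theorem}\label{thm:forward}
Let $(A_{i,j})$ be a linked system with $f\ge2$. The matrices \eqref{eq:A} form a symmetric association scheme with $5$ classes if and only if the system is balanced. In that case the first eigenmatrix is \eqref{eq:P}, and $\delta^2=kk'/((m-1)(n-1))$.
\end{theorem}
\begin{proof}
Suppose that the system is balanced. The value of $\delta^2$ is given by Lemmas~\ref{lem:num} and~\ref{lem:triple}. By \eqref{eq:bal}, $\delta G_{i,j}=A_{i,j}\Pi=\Pi A_{i,j}$ for $i\ne j$. Multiplying \eqref{eq:def} by $\Pi$ and using $\delta^2=\theta$, we get $G_{i,j}G_{j,l}=G_{i,l}$ for all $i,j,l$. So $G^2=fG$.

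With $U_t=J_t/t$ and $W_t=I_t-U_t$, define
\begin{align*}
E_0&=U_f\otimes U_m\otimes U_n,& E_2&=U_f\otimes W_m\otimes U_n,& E_1&=G/f,\\
E_5&=W_f\otimes U_m\otimes U_n,& E_3&=W_f\otimes W_m\otimes U_n,& E_4&=I_f\otimes\Pi-G/f.
\end{align*}
Since $I_f\otimes\Pi$ fixes $G$ and annihilates the first four tensor products on both sides, these are mutually orthogonal idempotents. They satisfy \eqref{eq:E} by \eqref{eq:grid}, so their span contains $A_0,\ldots,A_5$. The $A_i$ are non-zero and have disjoint supports, so they are linearly independent and the two spans coincide. Hence the $A_i$ span an algebra, and its eigenmatrix is $P$.

Suppose instead that the $A_i$ form a scheme. Then $A_3S$ lies in their span, and its $(i,j)$-block gives $A_{i,j}K\in aA_{i,j}+\mathcal K$ for some real $a$. Right multiplication by $\Pi$ yields $aA_{i,j}\Pi=0$. So $a=0$, and the system is balanced.
\end{proof}

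\begin{corollary}\label{cor:bound}
Every linked system satisfies $f\le m$.
\end{corollary}
\begin{proof}
If the system is balanced, then $G$ has rank $(\tr G)/f=m(n-1)$. The upper left $n\times n$ corners of its blocks form the submatrix $I_f\otimes W_n$, of rank $f(n-1)$. So $f\le m$.

Now let the system be unbalanced, with $f\geq3$, and put $\eta=\theta+n(\lambda_1-\rho)$. By \eqref{eq:def}, each column of $(A_{j,l}-A_{j,i})K$ has squared length $2n\eta$ for distinct $i,j,l$. If $\eta=0$, then left multiplication of $A_{j,l}K=A_{j,i}K$ by $A_{i,j}$ gives $\delta A_{i,l}K\in\mathcal K$, a contradiction. So $\eta>0$. The first $n$ columns of each of $A_{1,2},\ldots,A_{1,f}$ together have the Gram matrix $I_{f-1}\otimes(\theta W_n+\eta U_n)+\rho J_{(f-1)n}$, which is positive definite. These $(f-1)n$ independent vectors vanish in the first $n$ coordinates, so $(f-1)n\le(m-1)n$.
\end{proof}

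We turn to the converse.

\begin{theorem}\label{thm:converse}
Let $\{A_0,\ldots,A_5\}$ be a symmetric association scheme with first eigenmatrix \eqref{eq:P} for some real $\delta$. After reordering the vertices, it has the form \eqref{eq:A} for a balanced linked system with parameters $(mn,k,m,n,k-\delta^2,\lambda_2)$, where $\lambda_2=p^2n(m-2)$. Each $A_{i,j}+K$ is a symmetric group divisible design, and if $f\ge3$, then
\[
\sigma=\lambda_2+(1-p)\delta,\qquad \tau=\lambda_2-p\delta,\qquad \rho=p^2n(m-1).
\]
\end{theorem}
\begin{proof}
Equations \eqref{eq:E} hold, and $\delta\ne0$ because $P$ is invertible. The matrices $R$ and $C$ are symmetric $(0,1)$-matrices with ones on the diagonal, and $R^2=mnR$, $C^2=fnC$. So they are equivalence relations, with classes of sizes $mn$ and $fn$. As $RC=fmn^2E_0$ is $n$ times the all-ones matrix, every class of $R$ meets every class of $C$ in $n$ vertices. We may therefore order the vertices so that $R=I_f\otimes J$ and $C=J_f\otimes K$. Their entrywise product is $S=I_f\otimes K$. Hence the $A_i$ have the form \eqref{eq:A} for some $(0,1)$-matrices $A_{i,j}=A_{j,i}^\top$ with zero diagonal blocks.

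By \eqref{eq:E}, $I_f\otimes\Pi=A_0-S/n=E_1+E_4$, and so $G=fE_1$ by \eqref{eq:grid}. Lemma~\ref{lem:gram} gives $G_{i,j}G_{j,l}=G_{i,l}$ for all $i,j,l$. In particular $\Pi G_{i,j}=G_{i,j}\Pi=G_{i,j}$, so $G_{i,j}$ annihilates $\mathcal K$ on both sides. From $A_{i,j}=\delta G_{i,j}+p(J-K)$ we now obtain \eqref{eq:bal}, the row sums $k$, and
\[
A_{i,j}A_{j,l}=\delta^2G_{i,l}+p^2(J-K)^2=\delta^2G_{i,l}+\rho K+\lambda_2(J-K)\qquad(j\ne i,l),
\]
with $\rho$ and $\lambda_2$ as in the statement. For $l=i$ this is the design equation with $k-\lambda_1=\delta^2>0$. For $l\ne i$ it is the linking equation with the stated $\sigma,\tau,\rho$. Each parameter is an entry of a product of $(0,1)$-matrices, hence a non-negative integer. Finally, \eqref{eq:bal} gives
\[
(A_{i,j}+K)(A_{j,i}+K)=A_{i,j}A_{j,i}+nK+2\alpha(J-K),
\]
so $A_{i,j}+K$ is a symmetric group divisible design.
\end{proof}

\begin{remark}
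The eigenmatrix printed in \cite{KS2} is \eqref{eq:P} with $\delta>0$; for $f\geq3$ the sign of $\delta$ must be that of $\sigma-\tau$. In \cite[Theorem~5.3]{KS2} the parameters are expressed through the scheme. The rank of $R$ shows that $f=1+\operatorname{rank}E_5$, and the diagonal blocks of $A_3^2=\sum_hp_{3,3}^hA_h$ show that $p_{3,3}^1=(f-1)\lambda_1$ and $p_{3,3}^2=(f-1)\lambda_2$. The symbol $p_{3,3}^4$ in that theorem should read $p_{3,3}^2$.
\end{remark}

\section{Examples of unbalanced linked systems}
By Proposition~\ref{prop:auto}, an unbalanced system with $f\ge3$ has either $\lambda_1=\lambda_2$ and $\rho=\tau$, or $f=3$ and $\lambda_1-\lambda_2=\tau-\rho\ne0$. We realize both cases. The examples satisfy the hypotheses of \cite[Theorem~5.1]{KS2}, but by Theorem~\ref{thm:forward} the matrices \eqref{eq:A} do not form a scheme.

\begin{example}\label{ex:perm}
Let $3\le f\le m$, and let $T$ be the permutation matrix of an $m$-cycle. The matrices $A_{i,j}=T^{j-i}\otimes I_n$ form a linked system with $k=\sigma=1$ and $\lambda_1=\lambda_2=\tau=\rho=0$. It is unbalanced because $\alpha=1/(m-1)$ is not an integer.
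\end{example}

The second example uses the device, going back to Wallis \cite{W}, of inserting the parallel classes of an affine design into another design; see also \cite{Kab}.

\begin{example}\label{ex:28}
Let $m=7$, $n=4$ and $D=\{1,2,4\}\subset\mathbb Z_7$, and let $T$ be the permutation matrix of a $7$-cycle. Let $C_1,C_2,C_4$ be the matrices of the three equivalence relations that split four points into two pairs. Then $C_x^2=2C_x$, $C_xC_y=J_4$ for $x\neq y$, and $C_1+C_2+C_4=2I_4+J_4$. For $t\in D$ define
\[
M_t=\sum_{x\in D}T^x\otimes C_{tx},
\]
with subscripts modulo $7$. Every non-zero residue is a difference of two elements of $D$ exactly once, so $M_tM_t^\top=M_t^\top M_t=4I+2K+(J-K)$. In the product $M_tM_{2t}=\sum_{x,y\in D}T^{x+y}\otimes C_{tx}C_{2ty}$, the terms with $x=2y$, $x=y$ and $x=4y$ give
\[
M_tM_{2t}=2\sum_{y\in D}T^{3y}\otimes C_{2ty}+\sum_{y\in D}(T^{2y}+T^{5y})\otimes J_4=2M_{4t}^\top+(J-K).
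\]
Thus $A_{1,2}=M_1$, $A_{2,3}=M_2$, $A_{3,1}=M_4$ and their transposes form a linked system with $f=3$, parameters $(28,6,7,4,2,1)$ and $(\sigma,\tau,\rho)=(3,1,0)$. It is unbalanced, since
\[
M_tK=KM_t=2(T+T^2+T^4)\otimes J_4 .
\]
This matrix and its transpose add up to $2(J-K)$, so $M_1+K$ is a symmetric group divisible design. Hence $A_{1,2}=M_1$ alone is a counterexample for $f=2$.
\end{example}

\begin{remark}
Example~\ref{ex:perm} contradicts \cite[Lemma~4.1]{KS2}, whose proof applies \cite[Lemma~3.3(ii)]{KS1} without its hypothesis $\lambda_1\ne\lambda_2$. Example~\ref{ex:28} contradicts \cite[Lemmas~3.1 and~4.2(iii)]{KS2}. In both of those proofs a sum of two matrices is shown to be a multiple of $J-K$, and the same is then asserted of each summand.
\end{remark}

\end{document}
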